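\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\D}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Sengul}{\c Seng\"ul}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\title{A criterion for non-convergence in a nonlocal gradient flow,\\ with an application to viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Park and Pego found two nonlinearities $f$ for which bounded solutions of $\D_tu=-f(u)+\int f(u)$ can fail to converge as $t\to\infty$. We show that non-convergence occurs whenever a convex combination of roots of $f(z)=s$ is constant on an interval and satisfies a simple ordering condition. This criterion is also necessary if $f$ is a polynomial or any proper analytic function, if $f$ is bistable, or if $f$ is $C^1$ with isolated critical points and distinct critical values. An example shows that it is not necessary for every Lipschitz $f$. Our construction also gives non-convergent solutions of the viscous diffusion equation, and of the equation of a viscoelastic bar with inertia and fixed ends.
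\end{abstract}

\section{Introduction}

Fix a nonatomic probability space $(\Omega,\mathcal F,\nu)$ and a locally Lipschitz function $f\colon\R\to\R$ that is $C^1$ off a locally finite set. We are concerned with the long-time behavior of bounded solutions of
\begin{equation}\tag{N}\label{N}
\D_tu(x,t)=-f(u(x,t))+\bar f(t),\qquad \bar f(t)=\int_\Omega f(u(x,t))\,d\nu(x).
\end{equation}
The mean $m=\int u\,d\nu$ is conserved. Subject to this constraint, \eqref{N} is formally the $L^2$ gradient flow of
\[
\E(u)=\int_\Omega F(u)\,d\nu,\qquad F'=f.
\]
We say that a solution \emph{converges} if $u(\cdot,t)$ has a limit in $L^2$ as $t\to\infty$. Solutions with finite range always converge \cite{Pego92}. Park and Pego \cite{PP} showed that others need not, by constructing examples with $m=0$ for $f(u)=u^3-u$ and for one piecewise-linear function. This leaves the following question.
\begin{equation}\label{Q}
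\text{For which $f$ and $m$ does every bounded solution with mean $m$ converge?}
\end{equation}

Our answer is in terms of the local inverses of $f$. A \emph{branch} on an interval $J$ is a continuous function $z\colon J\to\R$ with $f(z(s))=s$. It is \emph{stable} if it increases and \emph{unstable} if it decreases. A \emph{relation with mean $m$} is an identity
\begin{equation}\label{rel}
\sum_{j=1}^n\mu_jz_j(s)=m\quad\text{for all }s\in J,\qquad \mu_j>0,\quad \sum_{j=1}^n\mu_j=1,
\end{equation}
among branches $z_1<\dots<z_n$ on an interval $J$ of positive length. Every relation contains both a stable and an unstable branch. We call it \emph{two-sided} if one of its stable branches lies below some branch on $J$, and one of its stable branches lies above some branch on $J$. The two stable branches may coincide, and the branches they are compared with need not occur in \eqref{rel}.

We call $f$ \emph{piecewise monotone} if its local extremum points, or \emph{turning points}, form a locally finite set and $f$ is strictly monotone between them.

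\begin{theorem}[Criterion for non-convergence]\label{t:main}
Let $m\in\R$.
\begin{itemize}
\item[(i)] If $f$ has a two-sided relation with mean $m$, then \eqref{N} has a bounded solution with mean $m$ that does not converge.
\item[(ii)] The converse holds if $f$ is piecewise monotone and satisfies any one of the following:
\begin{itemize}
\item[(a)] $f$ is real analytic and $|f(u)|\to\infty$ as $|u|\to\infty$;
\item[(b)] $f$ is $C^1$ and takes distinct values at distinct critical points;
\item[(c)] $f$ has at most two turning points.
\end{itemize}
\item[(iii)] The converse fails, with $m=0$, for a piecewise-linear $f$ with three turning points.
\end{itemize}
\end{theorem}

The proof of (i) also applies to two partial differential equations for which \eqref{N} serves as a simplified model. One is the viscous diffusion equation on a smooth bounded domain $\Omega\subset\R^d$,
\begin{equation}\tag{D}\label{D}
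\D_tu=\Delta(f(u)+\D_tu),\qquad \D_n(f(u)+\D_tu)=0\ \text{ on }\D\Omega .
\end{equation}
The other describes a viscoelastic bar $\Omega=(0,1)$ with fixed ends and strain $u=y_x$,
\begin{equation}\tag{V}\label{V}
y_{tt}=(f(y_x)+y_{xt})_x,\qquad y(0,t)=0,\quad y(1,t)=m .
\end{equation}
In both cases $\nu$ is normalized Lebesgue measure.

\begin{theorem}[Viscous diffusion and viscoelasticity]\label{t:pde}
Theorem~\ref{t:main}(i) holds also for \eqref{D} and \eqref{V}. If $f$ is real analytic and $f(u)\to\pm\infty$ as $u\to\pm\infty$, then each of \eqref{N}, \eqref{D}, \eqref{V} has a non-convergent bounded solution with mean $m$ if and only if $f$ has a relation with mean $m$.
\end{theorem}

\subsection{Related works}

Andrews and Ball \cite{AB} studied \eqref{V} under a \emph{nondegeneracy condition}, which forbids any nontrivial linear combination of branches to be constant on an interval. A condition of the same kind was used for \eqref{D} by Novick-Cohen and Pego \cite{NP}. When one end of the bar carries a prescribed force, Pego \cite{Pego87} proved convergence without such a hypothesis. Ball and \Sengul\ \cite[Section~1]{BS} record convergence for fixed ends as an open problem. Theorem~\ref{t:pde} answers it in the negative, already for a cubic stress.

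For \eqref{N}, Ball and \Sengul\ proved convergence under a weakened nondegeneracy condition, and analyzed this condition for cubic-like analytic $f$. Hilhorst, Matano, Nguyen and Weber \cite{HMNW} proved convergence for bistable $f$ when the initial data have null level sets. The fact that non-convergence requires \emph{some} relation is essentially contained in \cite{AB,NP,BS}. We include a proof because we need a more precise version.

The closest work is \cite{PP}, from which we take two ideas. The first is the mechanism of oscillation: small sets wait in an unstable phase and leave it alternately to the left and to the right. The second is a gradient inequality near a curve of equilibria, used there to prove convergence of solutions with finite range. The examples of \cite{PP} rest on explicit evolution equations special to their two nonlinearities, although the authors point out that other $N$-shaped graphs with a linear relation among the roots could be treated similarly. Their cubic example can have $C^\infty$ initial data. We make no claim of spatial smoothness.

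\subsection{Discussion and plan}

A general relation may involve several unstable branches and hold only on a short interval. Invariant regions then no longer keep a solution near the corresponding equilibria. We therefore prescribe the times of the phase transitions instead of the initial data, and find the solution by degree theory. The a priori bounds come from the energy and the gradient inequality, which is why the method survives the addition of inertia.

The ordering condition cannot be dropped. Suppose $f$ is $N$-shaped, with linear left and middle pieces and a strictly convex right piece. Then $f$ has relations, so it violates the condition of Andrews and Ball. But none of them involves the right branch, so none is two-sided, and every bounded solution of \eqref{N} converges by Theorem~\ref{t:main}(ii).

We do not settle \eqref{Q} for every $f$. For piecewise monotone $f$, the only case left is that of the \emph{exceptional} relations defined in Section~\ref{s:nec}. These can cause non-convergence, but we do not determine which of them do.

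Section~\ref{s:basic} puts the three equations in a common form. Section~\ref{s:nec} gives necessary conditions for non-convergence, and Section~\ref{s:con} contains the main construction. Analytic and polynomial nonlinearities are treated in Section~\ref{s:an}. In Section~\ref{s:ex} we prove Theorem~\ref{t:main}(iii).

\section{Basic properties of solutions}\label{s:basic}

We write $\|\cdot\|$ for the norm of $L^2(\nu)$. It is useful to allow a density $\rho\in(0,1]$ in \eqref{V}, replacing $y_{tt}$ by $\rho y_{tt}$. For the other two equations we put $\rho=0$. All three can be written as
\begin{equation}\label{common}
\D_tu=S-f(u),\qquad S=\bar f+\psi,\qquad \int_\Omega\psi\,d\nu=0,
\end{equation}
where, with Neumann boundary conditions in the last two cases,
\begin{equation}\label{psi}
\begin{aligned}
\psi&=0 &&\text{for \eqref{N}},\\
\psi-\Delta\psi&=f(u)-\bar f &&\text{for \eqref{D}},\\
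\psi_t-\rho^{-1}\psi_{xx}&=\D_t(f(u)-\bar f) &&\text{for \eqref{V}}.
\end{aligned}
\end{equation}
By a bounded solution we mean a bounded measurable $u$, locally Lipschitz in $t$ uniformly in $x$, that satisfies \eqref{common} for every $x$. Its mean is conserved.

For \eqref{V} we require $\psi(\cdot,0)\in H^1$. Then $\psi$ is continuous in $t$ with values in $H^1$, and $\psi_t,\psi_{xx}\in L^2(\Omega\times(0,T))$ for all $T$. To recover \eqref{V}, put $y=\int_0^xu$ and $v=y_t$. Then $v$ vanishes at both ends and $\rho v_{xt}=\psi_{xx}$, so $\rho v_t=S_x$. The idea of treating \eqref{V} as a heat equation coupled to an ODE comes from \cite{Pego87}.

\begin{lemma}[Dissipation]\label{l:diss}
Let $u$ be a solution on $[0,T]$ with values in a compact interval $B$, and put $q=\|f(u)-\bar f\|$. There are continuous functions $a,K\ge0$ of $t$ such that $H=\E(u)+K$ is absolutely continuous and
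\begin{equation}\label{diss}
H'\le-a^2,\qquad K\le a^2,\qquad \|\D_tu\|+q+|\bar f'|\le Ca .
\end{equation}
Provided $\psi(\cdot,0)=0$ in the case of \eqref{V}, we also have
\begin{equation}\label{supbd}
K(0)\le\frac\rho2\,q(0)^2,\qquad \sup|\psi|\le C\Bigl(q(0)^2+\int_0^Ta^2\,dt\Bigr)^{\theta}.
\end{equation}
The constants $C$ and $\theta\in(0,\frac12]$ depend only on $f$, $B$ and $\Omega$. For every bounded solution on $[0,\infty)$ we have $\int_0^\infty a^2\,dt<\infty$, and $q$, $\|\psi\|_\infty$ and $\|\D_tu\|$ tend to zero.
\end{lemma}

\begin{proof}
Let $L>0$ be a Lipschitz constant for $f$ on $B$. We have $\frac d{dt}\E(u)=\int S\,\D_tu\,d\nu-\|\D_tu\|^2$. For \eqref{N} take $K=0$ and $a=\|\D_tu\|$. For \eqref{D}, where $\D_tu=\Delta S$, take $K=0$ and $a^2=\|\D_tu\|^2+\|\nabla\psi\|^2$. For \eqref{V} we have $\int S\,\D_tu=-\frac d{dt}\frac\rho2\|v\|^2$ and
\begin{equation}\label{psix}
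\frac d{dt}\|\psi_x\|^2\le-2\|\psi_{xx}\|^2+2L\|\psi_{xx}\|\,\|\D_tu\|\le-\|\psi_x\|^2+L^2\|\D_tu\|^2,
\end{equation}
and we take
\[
K=\frac\rho2\|v\|^2+\frac{\|\psi_x\|^2}{2L^2},\qquad a^2=\frac12\|\D_tu\|^2+\frac{\|\psi_x\|^2}{2L^2}.
\]
Now \eqref{diss} and the bound on $K(0)$ follow from Poincar\'e's inequality and the estimates $\|v\|\le\|\D_tu\|$, $q\le\|\D_tu\|+\|\psi\|$ and $|\bar f'|\le L\|\D_tu\|$.

Next, $|(q^2)'|\le2Lq\|\D_tu\|\le Ca^2$. For \eqref{D}, elliptic regularity gives
\[
\|\psi\|_{C^1}\le C\|f(u)-\bar f\|_{L^{d+1}}\le Cq^{2/(d+1)}.
\]
For \eqref{V} we have $\|\psi\|_\infty\le\|\psi_x\|$, and we use \eqref{psix}. This proves \eqref{supbd}. Since $H$ is bounded below, the same estimates give the final assertion.
\end{proof}

\section{Convergence in the absence of relations}\label{s:nec}

Consider a relation among bounded branches on an interval $(\sigma,\beta)$, whose only stable branch $z$ lies below the others. We call it \emph{exceptional} if, as $s\uparrow\beta$, one of the other branches tends to a local maximum point of $f$ different from $\lim_{s\uparrow\beta}z(s)$. We use the same term for the mirror image of this situation under the symmetry
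\begin{equation}\label{sym}
u\mapsto-u,\qquad f(u)\mapsto-f(-u).
\end{equation}

\begin{proposition}\label{p:nec}
Let $f$ be piecewise monotone. If \eqref{N}, \eqref{D} or \eqref{V} has a non-convergent bounded solution with mean $m$, then $f$ has a relation with mean $m$. In the case of \eqref{N}, it has one that is two-sided or exceptional.
\end{proposition}

\subsection{Limit states}

Let $u$ be such a solution, and let $B$ be a compact interval whose interior contains the closure of its range. Put
\[
\alpha=\liminf_{t\to\infty}\bar f(t),\qquad\beta=\limsup_{t\to\infty}\bar f(t).
\]
Then $\alpha<\beta$. Otherwise $S\to\alpha$ uniformly, so at large times $u(x,\cdot)$ can cross a point $c$ with $f(c)\ne\alpha$ in only one direction. Such points are dense, so $u$ would converge pointwise, and hence in $L^2$.

A \emph{limit state} is a weak limit of the distributions of $u(\cdot,t_k)$ along a sequence $t_k\to\infty$. It has mean $m$. Since $q\to0$, it is supported in the finite set $B\cap f^{-1}(s)$, where $s=\lim\bar f(t_k)$ is its \emph{level}.

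\begin{lemma}\label{l:flux}
Let $I$ be a compact interval. Suppose $t_k\to\infty$ and $\bar f\in I$ on $[t_k,t_k']$, and let $\lambda,\lambda'$ be limit states along $t_k$ and $t_k'$. Then $\lambda$ and $\lambda'$ give the same mass to each component of $B\cap f^{-1}(I)$.
\end{lemma}

\begin{proof}
Any two components are separated by a nondegenerate compact interval $W$ with $f(W)\cap I=\emptyset$. Let $\chi$ be Lipschitz, equal to $0$ on the left of $W$ and to $1$ on its right. For large $k$ and $t\in[t_k,t_k']$, the speed $|\D_tu|$ has a fixed positive lower bound wherever $u\in W$. Hence $|\D_t\chi(u)|\le C|\D_tu|^2$. Integrating and using Lemma~\ref{l:diss}, we get $\int\chi\,d\lambda=\int\chi\,d\lambda'$.
\end{proof}

The turning points divide $B$ into finitely many \emph{laps}, on each of which $f$ is monotone. Let $\mathcal C$ consist of $\alpha$, $\beta$ and the values of $f$ at the ends of the laps. Over an interval disjoint from $\mathcal C$, the roots in $B$ form finitely many branches.

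\begin{lemma}\label{l:state}
A limit state with level $\sigma\notin\mathcal C$ has the form $\sum\mu_j\delta_{z_j(\sigma)}$, where $\sum\mu_jz_j=m$ is a relation on an interval with endpoint $\sigma$. If $[\sigma,\beta)$ is nonempty and disjoint from $\mathcal C$, this interval can be taken to be $(\sigma,\beta)$ for some limit state attained along times with $\bar f(t_k)=\sigma$.
\end{lemma}

\begin{proof}
Let the state be attained along $t_k$, and choose $I=[\sigma-\delta,\sigma+\delta]$ disjoint from $\mathcal C$. After time $t_k$ the function $\bar f$ leaves $I$, and along a subsequence it first does so through the same endpoint. For $s$ strictly between $\sigma$ and that endpoint, let $t_k'$ be the first time after $t_k$ at which $\bar f=s$. By Lemma~\ref{l:flux}, $\sum\mu_j\delta_{z_j(s)}$ is a limit state, so its mean is $m$.

For the second assertion, choose times tending to infinity along which $\bar f\to\beta$. Let $t_k$ be the last time before the $k$th of them at which $\bar f=\sigma$, and pass to a subsequence that gives a limit state. The same argument applies to each $s\in(\sigma,\beta)$, with $I=[\sigma,s]$.
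\end{proof}

This proves the first assertion of Proposition~\ref{p:nec}.

\subsection{Excluding one-sided relations}

\begin{proof}[End of the proof of Proposition~\ref{p:nec}]
Let $u$ solve \eqref{N}, and suppose $f$ has no two-sided relation with mean $m$.

1. By Lemma~\ref{l:state}, a limit state with level outside $\mathcal C$ charges exactly one increasing lap and at least one decreasing lap. Moreover, the root on the increasing lap is the smallest or the largest root in $B$ at that level. The \emph{label} of the state consists of this lap together with the word ``smallest'' or ``largest''.

Choose $\sigma_0<\alpha<\sigma_1<\dots<\sigma_M<\beta<\sigma_{M+1}$ outside $\mathcal C$, with exactly one point of $\mathcal C$ between neighbors. Let $\mathcal G$ be the set of times at which $\bar f\in\{\sigma_1,\dots,\sigma_M\}$. The limit states at these levels, sorted by level and label, form finitely many disjoint compact sets. For large $t\in\mathcal G$ the distribution of $u(\cdot,t)$ is close to exactly one of these sets, and we give $t$ its label. We claim that this label is eventually constant.

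Let $I_i$ be a compact interval that contains $[\sigma_i,\sigma_{i+1}]$ in its interior and contains only one point of $\mathcal C$. By uniform continuity, any late time interval with ends in $\mathcal G$ can be cut at finitely many points of $\mathcal G$ into pieces on each of which $\bar f$ stays in a single $I_i$. If the claim fails, Lemma~\ref{l:flux} therefore yields an index $i$ and limit states $\lambda,\lambda'$ with different labels, with levels in $\{\sigma_i,\sigma_{i+1}\}$, and with equal masses on each component of $B\cap f^{-1}(I_i)$. Each component contains at most one turning point, since consecutive turning points have different values.

Suppose $\lambda$ and $\lambda'$ charge the same increasing lap, in the component $Q$. Then one state has all its remaining mass to the left of this lap and the other has it to the right. So both are concentrated in $Q$, and $Q$ meets three laps. This is impossible.

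Suppose they charge different increasing laps, in components $Q\ne Q'$. Then $\lambda'$ charges a decreasing lap in $Q$, and $\lambda$ charges one in $Q'$. So $Q$ and $Q'$ each contain a turning point. These have the same value, and both components contain roots at both levels. Hence the turning points are both maxima or both minima, and the two levels coincide. The four roots in $Q\cup Q'$ then lie alternately on increasing and decreasing laps. One of the two on increasing laps is neither smallest nor largest, a contradiction. The claim follows.

2. By \eqref{sym} we may assume that the eventual label says ``smallest''. Put $\sigma=\sigma_M$. Lemma~\ref{l:state} gives a relation
\begin{equation}\label{oneside}
\mu_0z+\mu_1w_1+\dots+\mu_nw_n=m\quad\text{on }(\sigma,\beta),\qquad z<w_1<\dots<w_n,
\end{equation}
which comes from a limit state $\lambda$ with level $\sigma$. Here $z$ is stable, the $w_i$ are unstable, and $f<\sigma$ on $B$ to the left of $z(\sigma)$. Extend the branches continuously to $\beta$. We suppose that \eqref{oneside} is not exceptional and derive a contradiction.

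Define
\[
\Gamma(v)=\int_{z(\sigma)}^v\one_{\{f(\zeta)<\sigma\}}\,d\zeta,\qquad \Lambda(t)=\int_\Omega\Gamma(u)\,d\nu .
\]
This is a Lyapunov functional of the type used in \cite{NP}. For a.e.\ $t$,
\begin{equation}\label{Lam}
\Lambda'(t)=\int_\Omega\bigl(\one_{\{f(u)<\sigma\}}-\one_{\{\bar f<\sigma\}}\bigr)\bigl(\bar f-f(u)\bigr)\,d\nu,
\end{equation}
and the integrand is nonnegative. Thus $\Lambda$ increases to the limit $\Lambda_\infty=\sum_{i\ge1}\mu_i\Gamma(w_i(\sigma))$.

If $w_1(\beta)=z(\beta)$, then $\Gamma(w_1(\sigma))=0$ and we discard the index $i=1$. For each remaining $i\ge1$, the point $w_i(\beta)$ is not a local maximum. So there is $c_i<w_i(\beta)$ such that $f$ decreases on $[c_i,w_i(\sigma)]$. Then $f(c_i)>\beta$ and $\Gamma(c_i)=\Gamma(w_i(\sigma))$. At large times $u$ can cross $c_i$ only downward, so
\begin{equation}\label{tail}
\nu\{u(\cdot,t)>c_i\}\ge\lambda((c_i,\infty))=\mu_i+\dots+\mu_n .
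\end{equation}

3. Since $\bar f'\to0$, there are arbitrarily late and arbitrarily long time intervals on which $\bar f\ge\frac12(\sigma+\beta)$. On these, $\D_tu\ge\frac12(\beta-\sigma)$ wherever $u\le z(\sigma)$. Hence at some time $t_0$ we have \eqref{tail}, $\bar f>\sigma$, and $u\ge z(\sigma)$ everywhere. Since $\Gamma$ is nondecreasing and $\Gamma(u(\cdot,t_0))\ge0$, \eqref{tail} gives
\[
\Lambda(t_0)\ge\sum_i\mu_i\Gamma(c_i)=\Lambda_\infty .
\]
So $\Lambda$ is constant after $t_0$. By \eqref{Lam} and continuity, $f(u)\ge\sigma$ a.e.\ up to and including the next time at which $\bar f=\sigma$. At that time $f(u)=\sigma$ a.e., so the solution is stationary a.e.\ from then on. This contradicts $\alpha<\beta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii) in cases (b) and (c)]
By Proposition~\ref{p:nec} and symmetry, it suffices to exclude a relation \eqref{oneside} in which some $p=w_i(\beta)>z(\beta)$ is a local maximum point.

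In case (b), $p$ is critical, so $z(\beta)$ is not. As $s\uparrow\beta$ we obtain
\[
\mu_i(w_i(s)-p)\le\mu_0(z(\beta)-z(s))=O(\beta-s),
\]
which contradicts $f'(p)=0$.

In case (c), $f$ increases to the same value $\beta$ at both $z(\beta)$ and $p$. So it has two turning points in $[z(\beta),p)$, and $p$ is a third.
\end{proof}

\section{Non-convergence from a two-sided relation}\label{s:con}

\subsection{Phases, equilibria, and main result}

Let \eqref{rel} be two-sided. Restrict it to a compact interval, and let $B$ be a compact interval whose interior contains the values of its branches and of the two comparison branches. By Sard's theorem we can shrink to an interval $J=[s_-,s_+]$ over which the roots in $B$ form finitely many branches, with $f$ of class $C^1$ and $f'\ne0$ near each root. These branches are alternately stable and unstable.

Two-sidedness now provides stable branches $z_l,z_r$ in the relation (possibly $l=r$) and unstable branches $w_l>z_l$ and $w_r<z_r$ such that, for all $s\in J$,
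\[
f>s\ \text{ on }(z_l(s),w_l(s)),\qquad f<s\ \text{ on }(w_r(s),z_r(s)).
\]
The gaps $g_l=w_l-z_l$ and $g_r=z_r-w_r$ are positive, and $g_l'<0<g_r'$. A partition of $\Omega$ into sets $\Omega_j$ of measure $\mu_j$ determines a curve of equilibria with mean $m$,
\[
\phi(s)=\sum_jz_j(s)\one_{\Omega_j},\qquad s\in J .
\]
They all have the same energy $E_*$, because $\frac d{ds}\E(\phi(s))=s\sum\mu_jz_j'(s)=0$.

\begin{theorem}\label{t:con}
Let $s_-<\alpha<\beta<s_+$. For each of \eqref{N}, \eqref{D}, \eqref{V} there are a partition as above and a bounded solution with mean $m$ whose $\omega$-limit set in $L^2$ is $\{\phi(s):\alpha\le s\le\beta\}$.
\end{theorem}

This implies Theorem~\ref{t:main}(i) and the first assertion of Theorem~\ref{t:pde}.

Let $L$ be a Lipschitz constant of $f$ on $B$. For \eqref{V} it suffices to treat the density $\rho=N^{-2}$, where $N$ is an integer so large that
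\begin{equation}\label{rho}
\rho\le1/(2L).
\end{equation}
Indeed, extend a solution with this density $2$-periodically in $x$, with $u,S$ even and $v$ odd. Then $u(Nx,t)$, $S(Nx,t)$ and $v(Nx,t)/N$ give a solution on $(0,1)$ with density $1$. For \eqref{V} we always impose $\psi(\cdot,0)=0$ in this section.

\subsection{Prescribed transition times}

Fix any partition as above, and let $\eps>0$ be small. The positive constants $c,C$ below do not depend on $\eps$, $k$ or the length of any time interval. The ratio $P=g_r/g_l$ is increasing, so $\eta=P(\alpha)/P(\beta)$ lies in $(0,1)$. For $k\ge0$ put
\[
\eps_k=\eps\eta^{k/2},\qquad \ell_k=\eps P(\beta)\eta^{\lceil k/2\rceil},\qquad r_k=\eps\eta^{\lfloor k/2\rfloor},\qquad T_0=0,\quad T_{k+1}=T_k+\eps_k^{-2}.
\]
Choose disjoint sets $A_k$, $k\ge1$, such that
\[
A_k\subset\Omega_l,\ \ \nu(A_k)=\ell_{k-1}-\ell_k\ \ (k\text{ odd}),\qquad
A_k\subset\Omega_r,\ \ \nu(A_k)=r_{k-1}-r_k\ \ (k\text{ even}).
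\]
Their union $A$ has measure at most $C\eps$. The set $A_k$ will change phase at time $T_k$.

Let $\phi_k(s)$ be obtained from $\phi(s)$ by changing its value on each $A_i$ with $i>k$, to $w_l(s)$ for odd $i$ and to $w_r(s)$ for even $i$. Define
\[
D_k(s)=\int_\Omega\phi_k(s)\,d\nu-m=\ell_kg_l(s)-r_kg_r(s),\qquad V_k(s)=\E(\phi_k(s))-sD_k(s).
\]
Put $s_k=\beta$ for even $k$ and $s_k=\alpha$ for odd $k$. Since $f(\phi_k(s))=s$ and $\ell_k/r_k=P(s_k)$, we have on $J$
\begin{equation}\label{Vk}
V_k'=-D_k,\qquad D_k(s_k)=0,\qquad V_k''\ge c\eps_k,\qquad |D_k|+|V_k-E_*|\le C\eps_k .
\end{equation}
Thus $V_k$ is a shallow well with its minimum at $s_k$. We will show that $\bar f$ descends into this well during $[T_k,T_{k+1}]$.

Fix $c_l\in(z_l(s_+),w_l(s_+))$ and $c_r\in(w_r(s_-),z_r(s_-))$, so that $f(c_l)>s_+$ and $f(c_r)<s_-$. Let $S\colon\Omega\times[0,\infty)\to J$ be measurable, and consider the scalar equation $\D_tu=S-f(u)$ for each $x$. The sign of its right-hand side at the endpoints shows that
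\begin{equation}\label{phases}
\begin{aligned}
&z_j(J)\ (z_j\text{ stable}), &&[z_l(s_-),c_l], &&[c_r,z_r(s_+)] &&\text{are invariant forward in time},\\
&z_j(J)\ (z_j\text{ unstable}), &&[c_l,w_l(s_-)], &&[w_r(s_+),c_r] &&\text{are invariant backward in time}.
\end{aligned}
\end{equation}
Let $u=U[S]$ be the solution selected by the following conditions:
\begin{itemize}
\item $u(x,0)=z_j(\beta)$, if $x\in\Omega_j\setminus A$ and $z_j$ is stable;
\item $u(x,t)\in z_j(J)$ for all $t\ge0$, if $x\in\Omega_j$ and $z_j$ is unstable;
\item $u(x,T_k)=c_l$ if $x\in A_k$ with $k$ odd, and $u(x,T_k)=c_r$ if $x\in A_k$ with $k$ even.
\end{itemize}
The second condition is of Lyapunov--Perron type. A solution satisfying it exists by backward invariance and compactness. It is unique because two solutions in $z_j(J)$ separate exponentially.

The function $U[S]$ takes values in $B$ and is Lipschitz in $t$, uniformly in $x$ and $S$. If $S_i(x,\cdot)\to S(x,\cdot)$ a.e., then $U[S_i](x,\cdot)\to U[S](x,\cdot)$ locally uniformly, by the Arzel\`a--Ascoli theorem and uniqueness. This continuous dependence also shows that $U[S]$ is measurable.

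For $s\in J$, each interval in \eqref{phases} contains exactly one root of $f=s$, and $f'\ne0$ there. For $t\in[T_k,T_{k+1}]$, the value $u(x,t)$ lies in such an interval whose root is $\phi_k(s)(x)$. By compactness,
\begin{equation}\label{coer}
|u-\phi_k(s)|\le C|f(u)-s|\qquad\text{for } t\in[T_k,T_{k+1}],\ s\in J .
\end{equation}

\subsection{Confinement via a gradient inequality}

We call $u=U[S]$ \emph{admissible} on $[0,T]$ if it has mean $m$ and the pair $(u,S)$ satisfies \eqref{common}--\eqref{psi} there. Then $\bar f=\int S\,d\nu\in J$. For $t\le T$ in $[T_k,T_{k+1}]$ and $s=\bar f(t)$, the mass constraint and \eqref{coer} give
\[
|\E(u)-V_k(s)|=\Bigl|\int_\Omega \bigl(F(u)-F(\phi_k(s))-s(u-\phi_k(s))\bigr)\,d\nu\Bigr|\le\frac L2\|u-\phi_k(s)\|^2\le Cq^2 .
\]
This is the gradient inequality of \cite{PP} in our setting. By \eqref{diss} and \eqref{Vk}, the function $R=H-V_k(\bar f)$ therefore satisfies, with a fixed constant $C_1$,
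\begin{equation}\label{R}
|R|\le C_1a^2,\qquad R'\le-a^2+C_1\eps_ka .
\end{equation}
Write $d(t)=\dist(\bar f(t),[\alpha,\beta])$.

\begin{lemma}\label{l:conf}
Let $u$ be admissible on $[0,T]$, and let $[t_1,t_2]\subset[0,T]\cap[T_k,T_{k+1}]$. Suppose $|H-E_*|\le\delta$ on $[t_1,t_2]$, where $\delta\ge\eps_k$.
\begin{itemize}
\item[(i)] We have $d(t_2)\le d(t_1)+C\sqrt\delta$.
\item[(ii)] If $[t_1,t_2]=[T_k,T_{k+1}]$, then $|\bar f(t)-s_k|\le C\sqrt\delta$ for some $t$ in this interval.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\kappa=4C_1^3\eps_k^2$. Where $|R|\ge\kappa$, \eqref{R} gives $a\ge2C_1\eps_k$ and $R'\le-a^2/2<0$. Hence $[t_1,t_2]$ splits into three consecutive intervals, possibly empty, on which $R>\kappa$, $|R|\le\kappa$ and $R<-\kappa$ respectively.

On the first and third we use \L ojasiewicz's argument. There $|R|^{1/2}$ is monotone and
\[
\Bigl|\frac d{dt}|R|^{1/2}\Bigr|\ge\frac a{4\sqrt{C_1}}\ge c|\bar f'| .
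\]
Since $|R|\le C\delta$, the variation of $\bar f$ on these two intervals is at most $C\sqrt\delta$.

Let $[t',t'']$ be the middle interval. Since $H$ is nonincreasing, $V_k(\bar f(t''))\le V_k(\bar f(t))+2\kappa$ for all $t\in[t',t'']$. Suppose $h=d(t'')-d(t')>0$ and $\bar f(t'')>\beta$; the case $\bar f(t'')<\alpha$ is symmetric. At some $t\in[t',t'']$ we have $\bar f(t)=\bar f(t'')-h\ge\beta\ge s_k$. By \eqref{Vk}, $\frac12c\eps_kh^2\le2\kappa$, so $h\le C\sqrt{\eps_k}$.

(ii) The interval has length $\eps_k^{-2}$, and the integral of $a^2$ over it is at most $2\delta$. So $a\le\eps_k\sqrt{2\delta}$ at some time. At that time, by \eqref{Vk} and \eqref{coer},
\[
c\eps_k|\bar f-s_k|\le|D_k(\bar f)|=\Bigl|\int_\Omega(\phi_k(\bar f)-u)\,d\nu\Bigr|\le Cq\le C\eps_k\sqrt\delta. \qedhere
\]
\end{proof}

\begin{lemma}[A priori bound]\label{l:apriori}
Let $u=U[S]$ be admissible on $[0,T]$, and suppose $S$ equals a constant $\sigma\in J$ for $t>T$. Then all values of $S$, including $\sigma$, lie within $C\eps^\theta$ of $[\alpha,\beta]$.
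\end{lemma}

\begin{proof}
For every $s\in J$, the mass constraint gives
\[
\E(u)-E_*=\int_\Omega G_s\,d\nu,\qquad G_s=F(u)-F(\phi(s))-s(u-\phi(s)).
\]
On $\Omega_j\setminus A$ we have $G_s=\int_s^{f(u)}(\tau-s)z_j'(\tau)\,d\tau$. This is at least $|f(u)-s|^2/(2L)$ if $z_j$ is stable, and at most $-|f(u)-s|^2/(2L)$ if $z_j$ is unstable. The set $A$ contributes $O(\eps)$.

At $t=0$ we have $f(u)=\beta$ on the stable sets $\Omega_j\setminus A$. At $t=T$ we have $f(u)=\sigma$ on the unstable sets $\Omega_j$, by the uniqueness noted above. Using $q(0)\le\|f(u(0))-\beta\|$ together with \eqref{supbd} and \eqref{rho}, we obtain
\[
E_*-C\eps+\frac1{2L}\|f(u(T))-\sigma\|^2\le H(T)\le H(0)\le E_*+C\eps-\frac1{4L}\|f(u(0))-\beta\|^2 .
\]
It follows that $|H-E_*|\le C\eps$ on $[0,T]$, that $\int_0^Ta^2\,dt\le C\eps$, and that
\[
q(0)+|\bar f(0)-\beta|+|\bar f(T)-\sigma|\le C\sqrt\eps .
\]
In particular $\sup|\psi|\le C\eps^\theta$ by \eqref{supbd}.

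We have $d\le C\sqrt\eps$ at $t=0$ and, by Lemma~\ref{l:conf}(ii), at some time in each $[T_k,T_{k+1}]\subset[0,T]$. Any $t\in[0,T]$ is reached from one of these times by at most two applications of Lemma~\ref{l:conf}(i). So $d\le C\sqrt\eps$ throughout $[0,T]$, and the lemma follows.
\end{proof}

\subsection{Existence and non-convergence}

\begin{proof}[Proof of Theorem~\ref{t:con}]
1. Fix $\bar T>0$. Let $X=\R$ for \eqref{N} and $X=C(\bar\Omega)$ otherwise. Let $\mathcal O$ be the bounded open set of pairs $(S,\sigma)\in C([0,\bar T];X)\times\R$ such that $\sigma$ and all values of $S$ lie in $(s_-,s_+)$. For $(S,\sigma)\in\bar{\mathcal O}$ and $T\in[0,\bar T]$, let $u=U[\tilde S]$, where $\tilde S=S$ for $t\le T$ and $\tilde S=\sigma$ for $t>T$. Compute $\mathcal S[u]=\bar f+\psi$ from $u$ by \eqref{psi}, and put
\[
\mathcal T_T(S,\sigma)=\Bigl(\mathcal S[u](\cdot,\min\{t,T\}),\ \ \sigma+\int_\Omega u(x,0)\,d\nu-m\Bigr).
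\]
A fixed point of $\mathcal T_T$ gives an admissible $u$ on $[0,T]$.

The functions $\mathcal S[u]$ range over a relatively compact subset of $C([0,\bar T];X)$. Indeed, $\bar f$ is uniformly bounded and uniformly Lipschitz. For \eqref{D}, so is $\psi$ as a function of $t$ with values in $C^1(\bar\Omega)$. For \eqref{V}, the source term in \eqref{psi} is uniformly bounded. So $\psi$ is bounded in $H^1(0,\bar T;L^2)\cap L^\infty(0,\bar T;H^1)$, which embeds compactly in $C([0,1]\times[0,\bar T])$.

If $(T,S,\sigma)$ converges, then $u$ converges pointwise and boundedly. Compactness, and uniqueness for the linear problems \eqref{psi}, then show that $\mathcal S[u]$ converges uniformly. Thus $\mathcal T$ is a continuous compact homotopy. By Lemma~\ref{l:apriori} it has no fixed point on $\D\mathcal O$ if $\eps$ is small, independently of $\bar T$. Hence the Leray--Schauder degree $\deg(I-\mathcal T_T,\mathcal O,0)$ does not depend on $T$.

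2. For $T=0$ the function $u$ depends only on $\sigma$, and $\mathcal T_0(S,\sigma)=(S_\sigma,\sigma+h(\sigma))$, where
\[
h(\sigma)=\sum_{z_j\text{ unstable}}\mu_j\bigl(z_j(\sigma)-z_j(\beta)\bigr)+O(\eps).
\]
The sum is nonempty and has negative derivative, so $h(s_-)>0>h(s_+)$ for small $\eps$. At a zero of $h$ we have $|\sigma-\beta|\le C\eps$. Then $\|f(u(0))-\beta\|^2\le C\eps$, and so $|S_\sigma-\beta|\le C\eps^\theta$. We may therefore deform $S_\sigma$ linearly to the constant $\beta$ without creating a fixed point on $\D\mathcal O$. The degree is thus that of $(S,\sigma)\mapsto(S-\beta,-h(\sigma))$, which is $1$. Consequently $\mathcal T_{\bar T}$ has a fixed point.

3. Let $\bar T\to\infty$. By the compactness in step 1, a subsequence of the resulting functions $S$ converges uniformly on bounded time intervals. The continuity of $U$ and $\mathcal S$ shows that the limit gives a solution $u=U[S]$ that is admissible on every $[0,T]$.

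Since $a\to0$ along a sequence of times tending to infinity, \eqref{R} and \eqref{Vk} show that the nonincreasing function $H$ tends to $E_*$. So Lemma~\ref{l:conf} applies on $[T_k,T_{k+1}]$ with $\delta=\eps_k+H(T_k)-E_*\to0$. Part (ii) gives times $t_k\in[T_k,T_{k+1}]$ with $\bar f(t_k)-s_k\to0$, and part (i) then gives $d(t)\to0$. Hence $\liminf\bar f=\alpha$ and $\limsup\bar f=\beta$. Finally, by \eqref{coer} and Lemma~\ref{l:diss}, for $t\in[T_k,T_{k+1}]$,
\[
\|u(\cdot,t)-\phi(\bar f(t))\|\le Cq(t)+C\sqrt{\eps_k}\to0\qquad\text{as }t\to\infty .
\]
This identifies the $\omega$-limit set.
\end{proof}

\begin{remark}
For $f(u)=(u-2)^3-(u-2)$ and $m=2$, the solution of \eqref{V} just constructed has strain at least $2-2/\sqrt3>0$. It remains a solution if $f$ is modified near zero so that $f(u)\to-\infty$ as $u\downarrow0$, as is assumed in \cite{BS}.
\end{remark}

\section{Analytic and polynomial nonlinearities}\label{s:an}

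When $f$ is analytic, a relation can be continued up to a turning point, as was done for cubic-like functions in \cite{BS}. This makes the ordering condition almost automatic.

\begin{lemma}\label{l:an}
Let $f$ be real analytic, with at least two turning points, and with $|f(u)|\to\infty$ as $|u|\to\infty$. If $f$ has a relation with mean $m$, then it has a two-sided one.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{sym} we may assume that $z_1$ is the only stable branch in \eqref{rel}. Continue the branches downward in $s$ for as long as they exist and satisfy the relation. Let $\gamma\ge-\infty$ be the lower end of the resulting interval.

Suppose $\gamma$ is finite. Then each $z_j$ has a finite limit $p_j$ at $\gamma$, which is a zero of $f-\gamma$ of some order $d_j$. The order $d_1$ is odd. Otherwise $p_1$ is a local minimum, so there is a branch below $z_1$ for $s$ slightly above $\gamma$, and the relation is two-sided there.

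Near $p_j$ write $f-\gamma=\chi_j^{d_j}$, where $\chi_j$ is an analytic local diffeomorphism that is positive along $z_j$. Put $h_j=\chi_j^{-1}$, which is decreasing for $j\ge2$. Let $N$ be the least common multiple of the $d_j$. At $s=\gamma+\tau^N$ the relation reads
\[
\sum_j\mu_jh_j(\tau^{N/d_j})=m .
\]
By analyticity this holds for small $\tau$ of both signs. If $N$ is odd, it continues the relation below $\gamma$, which is impossible. If $N$ is even, then $N/d_j$ is odd for at least one $j$, but not for $j=1$. The odd part of the left side is then negative for small $\tau>0$, which is also impossible.

So $\gamma=-\infty$, and every unstable branch tends to $+\infty$. Ordered branches have disjoint ranges, so $n=2$. Thus $f(m+v)=f(m-\mu_1v/\mu_2)$ for $v$ in an interval, and hence for all $v$. The first nonconstant Taylor coefficient at $m$ forces $\mu_1=\mu_2$, so $f$ is even about $m$. It has a turning point $p\ne m$. The four branches near $p$ and $2m-p$, with equal weights, form a relation with mean $m$. This relation has two stable branches, so it is two-sided, a contradiction.
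\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}(ii) in case (a), and of Theorem~\ref{t:pde}]
In case (a), if $f$ has at most two turning points we use case (c). Otherwise we combine Proposition~\ref{p:nec} with Lemma~\ref{l:an}.

In the second assertion of Theorem~\ref{t:pde}, a relation is necessary by Proposition~\ref{p:nec}. Conversely, if $f$ has a relation then it decreases somewhere, so it has at least two turning points. Lemma~\ref{l:an} and Theorem~\ref{t:con} apply.
\end{proof}

For polynomials the criterion can often be read off the graph. A real polynomial is \emph{indecomposable} if it is not a composition of real polynomials of lower degree. This is always so when its degree is prime.

\begin{corollary}
Let $f$ be a real polynomial of degree $n\ge3$, and let $m_f$ be the average of its complex roots. For each of \eqref{N}, \eqref{D}, \eqref{V}:
\begin{itemize}
\item[(i)] every bounded solution with mean $m\ne m_f$ converges;
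\item[(ii)] if $f$ takes some value at $n$ distinct real points, then some bounded solution does not converge;
\item[(iii)] if $f$ is indecomposable, the condition in (ii) is also necessary.
\end{itemize}
\end{corollary}

\begin{proof}
Let $Z_1,\dots,Z_n$ be the roots of $f(Z)=s$ over $\mathbb C(s)$. Their average is $m_f$, and their Galois group $G$ is transitive. Near a regular value, the branches of a relation are among the $Z_j$. Averaging the relation over $G$ gives $m=m_f$, so (i) follows from Proposition~\ref{p:nec}. Under the hypothesis of (ii), $\frac1n\sum Z_j=m_f$ is a relation, and it is two-sided because $n\ge3$.

For (iii) we use Fried's theorem \cite{Fried}, in the form given by Turnwald \cite{Turnwald}. If $f$ is indecomposable, then either $(f(u)-f(v))/(u-v)$ is irreducible over $\mathbb C$, or $n$ is an odd prime and $f(u)=c_1\mathcal D_n(u+c_2,b)+c_3$ with real constants. Here $\mathcal D_n$ is the Dickson polynomial, defined by $\mathcal D_n(w+b/w,b)=w^n+(b/w)^n$.

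In the second case, $f$ is monotone if $b\le0$, and so has no relation. If $b>0$, it is a rescaled Chebyshev polynomial and satisfies the condition in (ii).

In the first case $G$ is doubly transitive. The only $G$-invariant subspaces of $\mathbb C^n$ containing $(1,\dots,1)$ are then its span and $\mathbb C^n$. The vectors $\xi$ for which $\sum\xi_jZ_j$ is constant form such a subspace, and it is proper. So any relation involves all $n$ roots, which must then be real.
\end{proof}

\section{Non-convergence without a two-sided relation}\label{s:ex}

We finish by proving Theorem~\ref{t:main}(iii). Let
\[
f(u)=u-g(u),\qquad
g(u)=\begin{cases}0,&u\le0,\\ 4u,&0\le u\le1,\\ 4,&1\le u\le2,\\ 2u,&u\ge2.\end{cases}
\]
The turning points are $0,1,2$, and the branches are $s$, $-s/3$, $s+4$ and $-s$. Comparing constant terms shows that a relation with mean zero cannot contain $s+4$. Its only stable branch is then the smallest root, so it is not two-sided.

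However, the relation $\frac12s+\frac12(-s)=0$ on $(-3,-2)$ is exceptional. In the solution below, the large set on the branch $-s$ repeatedly passes over the maximum at $u=2$. There it collects the small sets that have fallen onto the branch $s+4$, and then it carries them back.

\begin{proof}[Proof of Theorem~\ref{t:main}(iii)]
1. Put $\delta=10^{-3}$ and $\eps_k=10^{-k}\eps$, with $\eps>0$ small. Split $\Omega$ into sets $\Omega_1,\Omega_2$ of measure $\frac12$. Choose disjoint sets $A_k$, $k\ge1$, of measure $\eps_k$, lying in $\Omega_1$ for odd $k$ and in $\Omega_2$ for even $k$. Let $T_0=0$, and let $T_k-T_{k-1}$ equal $\eps_k^{-2}$ for odd $k$ and $\delta/\eps_k$ for even $k$.

Given a continuous $s\colon[0,\infty)\to J=[-2.1,-1.9]$, solve $\D_tu=s-f(u)$ under the following conditions.
\begin{itemize}
\item On $A_k$, $u=u_k(t)$, where $u_k(T_k)=0$ for odd $k$ and $u_k(T_k)=1$ for even $k$.
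\item On the rest of $\Omega_2$, $u=2+\xi(t)$, where $\xi(0)=0$.
\item On the rest of $\Omega_1$, $u$ starts from the constant that makes the initial mean zero.
\end{itemize}
Then $u_k\in[0,1]$ for $t\le T_k$. For $t\ge T_k$ we have $u_k\le0$ if $k$ is odd, and $1\le u_k\le2+\xi$ if $k$ is even. On the rest of $\Omega_1$, $u$ is negative at all times.

Map $s$ to the function whose value at $t$ is the point of $J$ nearest to $-\int g(u)\,d\nu$. This map is continuous for locally uniform convergence, and its range is equicontinuous on bounded intervals. By the Schauder--Tychonoff theorem it has a fixed point, which we consider from now on.

2. We have
\[
2-\int_\Omega g(u)\,d\nu=b(t)-2\int_{\Omega_2}(u-2)^+\,d\nu,\qquad b(t)=\sum_{k:\,T_k>t}\eps_kb_k(t),
\]
where $b_k=-4u_k$ for odd $k$ and $b_k=4-4u_k$ for even $k$. Before $T_k$ we have $u_k'=s+3u_k$. For $t\le T_k-1$ this gives $|u_k-\frac23|\le\frac23e^{-3}+\frac1{30}<\frac1{12}$, so $(-1)^kb_k\ge1$. Hence
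\begin{equation}\label{b}
|b|\le5\eps_k\ \text{ on }[T_{k-1},T_k],\qquad (-1)^kb\ge\eps_k/2\ \text{ on }[T_{k-1},T_k-1].
\end{equation}

As long as $\xi\le7\delta$, we therefore have $-\int g(u)\,d\nu\in J$. Thus $s=-\int g(u)\,d\nu=\bar f-\bar u$, where $\bar u$ is the mean of $u$. Then $\bar u'=-\bar u$, so $\bar u=0$ and $u$ solves \eqref{N}. Since $f(2+\xi)=-2-|\xi|$, we also have
\begin{equation}\label{xi}
\xi'=\xi^-+b+\zeta,\qquad 0\le \zeta=2\int_{\Omega_2}\bigl(\xi^+-(u-2)^+\bigr)\,d\nu\le2\sum_{j\text{ even}}\eps_j\min\{\xi^+,d_j\},
\end{equation}
where $\xi^\pm=\max\{\pm\xi,0\}$ and $d_j=2+\xi-u_j\ge0$. In particular $\xi\ge-\eps$. For even $j$ and $t\ge T_j$ we have $d_j'\le d_j$. If also $\xi\le0$, then $d_j\le1$ and $d_j'=-d_j$.

3. We prove by induction on odd $k$ that $\xi<7\delta$ on $[0,T_k-1]$, and that at time $T_k-1$,
\[
\xi\le0,\qquad d_j\le\exp(-\tfrac12\eps_k^{-2})\quad\text{for all even }j<k .
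\]
For $k=1$ this holds because, on $[0,T_1-1]$, we have $\xi'=b<0$ whenever $\xi=0$.

Assume it for $k$, and put $t^*=T_{k+1}+1/\eps_{k+2}$. The interval $[T_k-1,t^*]$ has length at most $200/\eps_k$. If $\eps$ is small, it follows that $d_j\le\eps_{k+2}$ there for all even $j<k$. So on this interval, as long as $\xi\le7\delta$,
\[
\zeta\le\eps\,\eps_{k+2}+15\delta\eps_{k+1}\le\eps_{k+2}/4 .
\]
By \eqref{b} and \eqref{xi}, whenever $\xi\ge0$ we have
\[
\xi'\le6\eps_k\ \text{ on }[T_k-1,T_k],\qquad \xi'\le6\eps_{k+1}\ \text{ on }[T_k,T_{k+1}],\qquad \xi'\le-\eps_{k+2}/4\ \text{ on }[T_{k+1},t^*].
\]
Thus $\xi\le6\eps_k+6\delta<7\delta$ on $[T_k-1,t^*]$, and $\xi(t^*)\le0$ because $7\delta<\frac14$.

Since $b<0$ on $[t^*,T_{k+2}-1]$, we have $\xi\le0$ on all of this interval. Its length exceeds $\frac12\eps_{k+2}^{-2}$, and $d_j'=-d_j$ on it for all even $j\le k+1$. This completes the induction.

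4. It follows that $u$ is a bounded solution of \eqref{N} on $[0,\infty)$ with mean zero. For odd $k$ we have $\xi(T_k-1)\le0$. On the other hand, $\xi'\ge\eps_{k+1}/2$ on $[T_k,T_{k+1}-1]$, so
\[
\xi(T_{k+1}-1)\ge-\eps+\tfrac12(\delta-\eps_{k+1})\ge\delta/4 .
\]
Since $u=2+\xi$ on a set of positive measure, $u$ does not converge.
\end{proof}

\end{document}
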